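# Universal Lower Bound on the Dephasing of Many-Body Rabi Oscillations in One-Dimensional Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interacting atoms that oscillate between two one-dimensional tubes after a quench. Their dephasing rate has been predicted to vanish, through an orthogonality catastrophe, below a critical Luttinger parameter. We show that the time-averaged dynamics has no dephasing at one magic detuning, for any interaction. Near this detuning, where the golden rule is controlled, symmetry forbids the predicted suppression: the exact rate obeys a lower bound for every Luttinger parameter. For attractive fermions on a lattice we prove a nonperturbative bound, which also holds without time averaging. A resummation then places the transition in the dephasing at the magic detuning.

---

Quenches in cold atomic gases allow one to ask how long an isolated, strongly interacting system can oscillate coherently. One-dimensional gases are a demanding test, because their long-wavelength fluctuations are strong. This Letter concerns a limit that these fluctuations place on the coherence time, whatever the interaction strength.

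Our starting point is the work of Huber and Altman [1], who considered a filled tube that is suddenly tunnel coupled to an empty one. They averaged over the Rabi period and applied the golden rule to the transfer of pairs out of the oscillating mode. For attractive fermions of density $\rho$ they obtained

$$
1/T_2\sim \frac{(bg\rho)^2}{\epsilon_F}\left(\frac{\Delta_{\rm eff}}{\epsilon_F}\right)^{-1+2/K_\rho}. \tag{1}
$$

Here $bg$ is the pair transfer amplitude, $\Delta_{\rm eff}$ an effective detuning, and $K_\rho$ the Luttinger parameter. For $K_\rho<2$ the rate vanishes at $\Delta_{\rm eff}=0$, and this was argued to persist to all orders. In that calculation the transferred atoms are free particles with a Hartree shift.

Work on related systems points the other way. Phase diffusion degrades Ramsey fringes in one-dimensional Bose gases [2,3], and Rabi driving can induce demixing [4]. For large-spin chains, spin-wave theory predicts linear or exponential decay of a precessing state, depending on the sign of the perturbation [5]. These results rest on harmonic descriptions of bosons or spins. The rigorous results that we know give lower bounds on lifetimes [6], or treat two magnons [7]. None of them forces a strongly interacting Fermi gas to dephase.

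Here we derive such a constraint. We set $\hbar=1$ and describe the tube index of atom $i$ by a pseudospin $\mathbf s_i$. The model of Ref. [1] is

$$
H=\sum_i\Big(\frac{p_i^2}{2m}+\Omega s_i^n\Big)+g\sum_{i<j}\delta(x_{ij})\Big(\tfrac12+2s_i^zs_j^z\Big). \tag{2}
$$

For tunneling $J$ and detuning $\Delta$, the precession frequency is $\Omega=\sqrt{\Delta^2+4J^2}$. The Rabi axis $\mathbf n$ makes an angle $\theta_0$ with $\mathbf z$, where $\cos\theta_0=\Delta/\Omega$.

The interaction is the sum of a pseudospin scalar and a rank-two tensor. Averaging over rotations about $\mathbf n$ leaves the scalar unchanged and multiplies the tensor by a Legendre polynomial. The averaged Hamiltonian is therefore $H_s+V$, with

$$
H_s=\sum_i\frac{p_i^2}{2m}+\frac{2g}{3}\sum_{i<j}\delta(x_{ij})\Pi_{ij},\qquad
V=2g\eta\sum_{i<j}\delta(x_{ij})\Big(s_i^ns_j^n-\tfrac13\mathbf s_i\cdot\mathbf s_j\Big), \tag{3}
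$$

$$
\eta=\frac{3\cos^2\theta_0-1}{2}=\frac{\Delta^2-2J^2}{\Delta^2+4J^2}. \tag{4}
$$

Here $\Pi_{ij}$ projects on the pseudospin triplet. At contact it equals one for spinless bosons, and it equals the projector on the singlet of the *real* spin for fermions. Thus $H_s$ can be written so that it does not act on the pseudospins. At $|\Delta|=\sqrt2J$ the averaged dynamics has no dephasing, for any $g$. This is the magic angle of nuclear magnetic resonance [8].

Initially all pseudospins point along one direction, tilted by $\theta$ from $\mathbf n$. The quench from a filled tube has $\theta=\theta_0$. Following Ref. [1], we call the occupied pseudospin state mode 1 and the orthogonal state mode 2. The contrast $C(t)$ is the mean pseudospin perpendicular to $\mathbf n$, divided by its initial value. With $s^-$ taking mode 1 to mode 2, the part of $V$ that transfers a pair is

$$
V_2=bg\sum_{i<j}\delta(x_{ij})s_i^-s_j^-,\qquad b=\tfrac12\eta\sin^2\theta . \tag{5}
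$$

At $\theta=\theta_0$ this $b$ is the coefficient in Eq. (1). Hence $\eta$ is a small parameter for the golden rule even at strong coupling. We also define

$$
u=\frac{2bg}{N}\Big\langle\sum_{i<j}\delta(x_{ij})\Big\rangle . \tag{6}
$$

Near the magic detuning, $u$ is $\eta$ times the interaction energy per atom.

We first state the results and the idea behind them. Because $H_s$ is symmetric, a slow twist of the pseudospins costs almost no energy. In one dimension such twists have enough weight to dominate the transfer of atoms.

**(I)** Let $\Gamma$ be the golden-rule pair transfer rate per atom, evaluated with the exact final states of $H_s$. For either statistics and any $g$,

$$
\Gamma\ \ge\ \frac{u^2}{\rho v},\qquad v^2=\frac{2\langle p^2\rangle}{m^2}. \tag{7}
$$

The only assumption is that density and momentum correlations factorize at large distances.

**(II)** Put attractive fermions on two infinite Hubbard chains with unit hopping, interaction $U<0$ and filling $0<\rho\le2$. Let the filled mode be in a translation-invariant ground state at the averaged coupling $\bar U=2U/3$. Assume that the ground-state energy per site $e_0$ is twice differentiable at $\bar U$, which concavity guarantees for almost every $U$. Then there are constants $\Lambda$ and $\delta_0>0$, depending only on $U$ and $\rho$, such that for $0<|\eta|\le\delta\le\delta_0$

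$$
\min_{|\theta-\theta_0|\le\Lambda\sqrt\delta}\ \ \min_{t\le\Lambda\delta/\eta^2}C(\theta,t)\ \le\ 1-\delta . \tag{8}
$$

This holds for the averaged dynamics, and also for the unaveraged dynamics if $\Omega\ge\Lambda/\eta^2$.

**(III)** At fixed interaction, $T_2$ diverges as $|\eta|^{-3/2}$ on one side of the magic detuning and as $|\eta|^{-1}\ln(1/|\eta|)$ on the other.

**(IV)** At weak attraction the oscillation is exponentially unstable at every other detuning.

We prove (I) and (II). Results (III) and (IV) come from expansions in $\eta$ and in $g$, and are not theorems.

We begin with (I). Let $\psi$ be an eigenstate of $H_s$ with energy $E_\psi$, with $N$ atoms on a ring, all in mode 1. Write $H'=H_s-E_\psi$. To second order, $V_2$ transfers a fraction

$$
\nu(t)=\frac2N\Big\|\int_0^te^{iH's}V_2\psi\,ds\Big\|^2
$$

of the atoms. Averaging the current $\dot\nu$ with the weight $\omega e^{-\omega t}$ gives

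$$
\Gamma(\omega)=\frac{4\omega}{N}\big\langle V_2\psi\big|(H'^2+\omega^2)^{-1}\big|V_2\psi\big\rangle . \tag{9}
$$

This is the golden rule with a Lorentzian of width $\omega$ in place of the energy delta function. The rate $\Gamma$ in Eq. (7) is its lower limit, taking $N\to\infty$ and then $\omega\to0$.

In the spirit of the Bogoliubov inequality [9], we test Eq. (9) against a slowly varying symmetry operation,

$$
\chi=\sum_{i<j}w(x_{ij})\,s_i^-s_j^-\psi , \tag{10}
$$

where $w$ is real, smooth and even, with $w(0)=1$. Pseudospin states with different pairs flipped are orthogonal. It follows that

$$
\langle\chi|V_2\psi\rangle=\frac{Nu}{2},\qquad \|\chi\|^2=\sum_{i<j}\langle w(x_{ij})^2\rangle . \tag{11}
$$

The interaction in $H_s$ commutes with $w$ and with $s_i^-$. Only the kinetic energy contributes to $H'\chi$, so

$$
\|H'\chi\|^2=\frac1{m^2}\sum_{i<j}\big\|[w''(x_{ij})+w'(x_{ij})(\partial_i-\partial_j)]\psi\big\|^2 . \tag{12}
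$$

The Cauchy–Schwarz inequality now gives, exactly and for every $N$ and $\omega$,

$$
\Gamma(\omega)\ \ge\ \frac{\omega Nu^2}{\|H'\chi\|^2+\omega^2\|\chi\|^2}. \tag{13}
$$

Take $w(x)=W(\omega x/v)$ with $W$ fixed. As $\omega\to0$, the term $w''$ is of higher order and the sums are dominated by distant pairs. For these the pair density is $\rho^2$. In a gas at rest, their mean square relative velocity is $v^2$. The denominator of Eq. (13) becomes

$$
\tfrac12N\rho v\omega\int(W'^2+W^2)\,dy\ [1+o(1)] .
$$

The infimum of the integral with $W(0)=1$ is $2$, approached by $W\to e^{-|y|}$. This proves Eq. (7).

The same steps apply to any stationary mixture whose correlations factorize. The bound therefore allows for finite temperature, and for the heating caused by the change $g\to2g/3$ in the quench.

At intermediate coupling $u\sim bg\rho$ and $\rho v\sim\epsilon_F$. The bound is then the prefactor of Eq. (1) *without* the power law. The resonance $\Delta_{\rm eff}=0$ of Ref. [1] can be reached near the magic detuning by tuning $g$, and there Eq. (1) violates the bound for $K_\rho<2$. The missing ingredient is the exchange interaction between the two modes. It binds a transferred atom to its hole, forming a magnon whose energy is pinned to zero at long wavelengths. No choice of $\Delta_{\rm eff}$ closes this channel.

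We now prove (II), which shows that higher orders do not restore coherence. On the lattice,

$$
V=U\eta\sum_x\big[(S_x^n)^2-\tfrac13\mathbf S_x^2\big],
$$

where $\mathbf S_x$ is the total pseudospin on site $x$. The initial states $\psi_\theta$ are related by rotations about the axis $\mathbf y\perp\mathbf n$. Write $\langle S_x^+\rangle=|F|e^{i\phi}$, where $S^+$ now raises $S^n$.

The mechanism is phase diffusion [10]. The precession frequency depends on the tilt, so $\partial_\theta\phi$ grows like $t$. But a light cone contains only of order $t$ atoms, and their projection noise limits $\partial_\theta\phi$ to order $\sqrt t$.

Suppose that $C>1-\delta$ throughout the rectangle

$$
|\theta-\theta_0|\le a=\Lambda_1\sqrt\delta,\qquad t\le t_*=\Lambda_2\delta/\eta^2 .
$$

The constants in $O(\cdot)$, $\lesssim$ and $\gtrsim$ below do not depend on $\Lambda_1$ or $\Lambda_2$. We take $\delta_0$ small enough, after fixing $\Lambda_1$, that $a$ is small. At each $(\theta,t)$, redefine modes 1 and 2 as parallel and antiparallel to the mean pseudospin. Since $\langle S^n\rangle$ is conserved, mode 2 holds at most $\rho\delta/2$ atoms per site.

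The first step is to determine the double occupancy $d$ of mode 1. For any choice of axis, $H_s$ conserves the number of atoms in each mode. It consists of the Hubbard Hamiltonian of mode 1 and of terms $c_2^\dagger(\cdots)c_2$, whose expectation values are $O(\delta)$. Energy conservation gives $\langle H_s\rangle=e_0(\bar U)+O(\eta)$ per site. Hence mode 1 has energy $e_0(\bar U)+O(\delta)$ and density $\rho-O(\delta)$.

Use the state of mode 1 as a trial state at coupling $\bar U+h$. Since $e_0$ is Lipschitz in the density,

$$
e_0(\bar U)+hd+O(\delta)\ \ge\ e_0(\bar U+h).
$$

Choosing $h=\pm\sqrt\delta$ gives

$$
d=d_0+O(\sqrt\delta),\qquad d_0=e_0'(\bar U)\ge\rho^2/4 . \tag{14}
$$

The last inequality follows from concavity and the free value $\rho^2/4$.

The second step is to compute the phase. By symmetry and translation invariance, only $V$ exerts a torque:

$$
\frac{d}{dt}\langle S_x^+\rangle=iU\eta\,\langle S_x^nS_x^++S_x^+S_x^n\rangle . \tag{15}
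$$

Up to $O(\sqrt\delta)$ in trace norm, site $x$ contains only atoms of mode 1. It is then empty, or in a coherent state of spin $S=\tfrac12$ or $1$ along the mean direction $\mathbf m$. In a coherent state the anticommutator in Eq. (15) has the value $S(2S-1)m^nm^+$, so only doubly occupied sites contribute. Also $\langle S_x^+\rangle=\tfrac12\rho m^++O(\delta)$ and $m^n=\cos\theta+O(\delta)$. With Eq. (14) we obtain

$$
\phi(\theta,t_*)=\frac{2Ud_0}{\rho}\,\eta t_*\cos\theta+O(|\eta|t_*\sqrt\delta). \tag{16}
$$

Here $\phi$ is defined continuously on the rectangle, starting from $\phi(\theta,0)=0$. For large $\Lambda_1$, the first term dominates the difference between $\theta_0-a$ and $\theta_0+a$. By the mean value theorem, some tilt in the window satisfies

$$
|\partial_\theta\phi(\theta,t_*)|\ \gtrsim\ |\eta|t_*=\Lambda_2\,\delta/|\eta| . \tag{17}
$$

The third step is to bound the same derivative from above. Fix this tilt. Let $Y$ be the pseudospin component perpendicular to both $\mathbf n$ and $\mathbf m(t_*)$, averaged over a block of $\ell=\lceil t_*\rceil$ sites. Then

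$$
|F|\,|\partial_\theta\phi|=\Big|\sum_x\langle\psi_\theta|[S_x^y,Y(t_*)]|\psi_\theta\rangle\Big| . \tag{18}
$$

We use the Lieb–Robinson bound [11]. For even, bounded single-site operators it states that $\|[O_x(t),O_{x'}]\|\lesssim e^{v_Lt-|x-x'|}$, with $v_L$ independent of on-site terms. Sites farther than $v_Lt_*$ from the block therefore contribute $O(1)$ to Eq. (18).

The remaining region $X$ has $O(t_*)$ sites, and contributes at most $2\|S_X^y\psi_\theta\|\,\|Y\psi_\theta(t_*)\|$. Because $\psi_\theta$ is fully polarized,

$$
\|S_X^y\psi_\theta\|^2=\rho|X|/4 .
$$

Next write $Y=(\beta+\beta^\dagger)/2$, where $\beta$ is, up to a phase, the block average of $\sum_\sigma c_{1\sigma}^\dagger c_{2\sigma}$. We have $\|\beta\psi_\theta(t_*)\|^2\lesssim\delta$ and $\|[\beta,\beta^\dagger]\|\le2/\ell$. Hence

$$
\|Y\psi_\theta(t_*)\|^2\lesssim\delta+1/\ell .
$$

Since $|F|\gtrsim1$ and $\delta\ge|\eta|$, these estimates give, for $\Lambda_2\ge1$,

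$$
|\partial_\theta\phi|\ \lesssim\ \sqrt{t_*\delta}+1\ \lesssim\ \sqrt{\Lambda_2}\,\delta/|\eta| . \tag{19}
$$

For large $\Lambda_2$ this contradicts Eq. (17), which proves Eq. (8) with $\Lambda=\max(\Lambda_1,\Lambda_2)$.

It remains to remove the time average. In the rotating frame, the omitted terms are on-site operators multiplied by $e^{\pm i\Omega t}$ or $e^{\pm2i\Omega t}$. In this frame, local expectation values and $1/F$ have bounded time derivatives. One integration by parts shows that the omitted terms change $\phi$ and $\langle H_s+V\rangle$ by $O((1+t_*)/\Omega)$. This is $O(\delta)$ when $\Omega\ge\Lambda_2/\eta^2$.

Conservation of the total energy keeps $\langle S^n\rangle$ within $O(1/\Omega)$ of its initial value, and $v_L$ is unchanged. All these errors are already allowed for in Eqs. (14) and (16). The proof therefore applies to the full ladder.

There is a simple converse for the averaged dynamics. Every term of $V$ that changes the population $\nu$ of the original mode 2 contains an operator $c_2$ or $c_2^\dagger$. Thus $\dot\nu\lesssim|\eta|\sqrt\nu$, and $1-C\lesssim\eta^2t^2$. Define $T_2$ by a fixed small loss of contrast, taking the worst tilt in the window. We have proved that

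$$
|\eta|^{-1}\ \lesssim\ T_2\ \lesssim\ \eta^{-2}, \tag{20}
$$

with no condition on the Luttinger parameter.

To find where $T_2$ lies in this range, we resum the magnon channel. We return to the continuum, with mode 1 in the ground state of $H_s$. The operator $a_k^\dagger=N^{-1/2}\sum_ie^{ikx_i}s_i^-$ creates a magnon, and $a_k\psi=0$. By the continuity equation, its self-energy carries a factor $k^2$. We assume that the coefficient has a finite limit, so that

$$
\omega_k=(A-iD)k^2,\qquad A\ne0,\quad D\ge0 .
$$

Damping must be allowed for fermions, because the polarized state is not the lowest state of $H_s$.

At long wavelengths, the Wigner–Eckart theorem fixes the matrix elements of $V$ in terms of $u$. After the mean frequency shift is removed, $V$ becomes $\tfrac u2\sum_k(a_k+a_{-k}^\dagger)(a_{-k}+a_k^\dagger)$. The relevant momenta are $k\sim|\eta|^{1/2}$. Every higher magnon vertex carries either $u$ or two gradients, so each extra loop costs a factor $|\eta|^{1/2}$. Phonons at these momenta are far off resonance. Away from their thresholds, unbound pairs add only a rate of order $\eta^2$.

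To leading order, $q_k=\langle a_k^\dagger a_k\rangle$ and $r_k=\langle a_ka_{-k}\rangle$ start from zero and obey

$$
\dot q_k=-2Dk^2q_k-2u\,{\rm Im}\,r_k,\qquad
\dot r_k=-2[i(Ak^2+u)+Dk^2]r_k-iu(2q_k+1). \tag{21}
$$

The transfer current is $\dot\nu=-(2u/\rho)\int(dk/2\pi)\,{\rm Im}\,r_k$. Near the magic angle, $1-C=2\nu/\sin^2\theta_0=3\nu$ to this order.

For $Au>0$ the magnons acquire a sound velocity $c=\sqrt{2Au}$. At fixed $k$, the current $-2u\,{\rm Im}\,r_k$ relaxes to $Du^2/[(A^2+D^2)k^2+c^2]$. The modes with $k\sim1/ct$ add a transient $u^2\sin(2ckt)/ck$. Integrating both terms gives a constant rate for $1/|u|\ll t\ll T_2$,

$$
\frac1{T_2}=\frac{3u^2}{2\rho\sqrt{2Au}}\left(1+\frac{D}{\sqrt{A^2+D^2}}\right)\ \propto\ |\eta|^{3/2}. \tag{22}
$$

For $Au<0$, the amplitude at momentum $k$ grows at the rate $\sqrt{u^2-(Ak^2+u)^2}-Dk^2$. Call the maximum of this rate $\lambda$. Up to powers of $t$, we then have $\nu\sim|\eta|^{1/2}e^{2\lambda t}$, so

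$$
T_2\simeq\frac{\ln(1/|\eta|)}{4\lambda},\qquad \lambda=|u|\,\frac{\sqrt{A^2+D^2}-D}{|A|}. \tag{23}
$$

This is result (III). The two kinds of decay are those known from spin-wave theory [3,5]. Equations (22) and (23) extend them to a paired Fermi gas with damped magnons. The Luttinger parameter does not enter the exponents.

At weak attraction, $|\gamma|=m|g|/\rho\ll1$, we can treat any detuning. Let $\beta_v$ be the spin-singlet amplitude for transferring an atom of velocity $v$ while giving it momentum $k$. To leading order in $\gamma$ it obeys a linearized Hartree–Fock equation, as in the theory of Silin spin waves [12]:

$$
i\dot\beta_v=(E+kv)\beta_v-E(1+\eta)\overline{\beta}-E\eta\,\overline{\beta^\dagger},\qquad E=-\tfrac14g\rho\sin^2\theta_0>0 . \tag{24}
$$

The bar averages over $|v|<v_F$, and $\beta^\dagger$ has momentum $-k$. The second term is the exchange interaction between the modes, whose contact coupling is $g(1+\eta)\sin^2\theta_0$. The third term is $V_2$. The shift $E$ is fixed by requiring that a uniform rotation about $\mathbf n$ cost no energy.

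Measure $\omega$ in units of $E$ and put $x=kv_F/E$. Equation (24) and its adjoint give

$$
[z(\omega)-1-\eta][z(-\omega)-1-\eta]=\eta^2,\qquad
z(\omega)=\frac{2x}{\ln\frac{1-\omega+x}{1-\omega-x}} . \tag{25}
$$

For small $x$ this yields $\omega^2=2\eta x^2/3$. Every detuning with $|\Delta|<\sqrt2J$ is therefore unstable.

For $\eta>0$, rewrite Eq. (25) as

$$
\omega=1-x\coth(x/Z),\qquad Z=1+\eta+\frac{\eta^2}{z(-\omega)-1-\eta}.
$$

At large $x$ the right side of the first equation has an exponentially small derivative in $\omega$, so iteration converges to a root near $1-x$. Approaching that point from the upper half plane, $1/z(-\omega)\simeq-(\ln x+i\pi)/2x$. It follows that

$$
{\rm Im}\,\omega\simeq2x\,\big|e^{-2x/Z}\big|\,\sin\frac{\pi\eta^2}{(1+\eta)^2}>0 . \tag{26}
$$

In this instability a magnon of negative energy is created together with a particle-hole pair of positive energy.

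Both instabilities amplify vacuum fluctuations whose density per atom is of order $|\gamma|$. At any fixed detuning other than the magic one, $T_2$ is thus at most of order $\ln(1/|\gamma|)/|g|\rho$. This is result (IV). For small $\eta>0$ the growth rate is of order $\eta^2$, so Eq. (22) takes over as $\eta\to0$ at fixed $\gamma$. Equation (24) gives $A=-v_F^2/3E$, $D=0$ and $u=-\eta E$ to leading order, and therefore

$$
1/T_2=\frac{\eta^{3/2}g^2\rho}{8\sqrt6\,v_F}. \tag{27}
$$

For repulsive bosons in their ground state, bound (I) can be strengthened. Now $H'\ge0$, and $\langle\chi|H'|\chi\rangle=m^{-1}\sum_{i<j}\langle w'^2\rangle$. Applying Cauchy–Schwarz with $H'+\omega$ and $w\to e^{-\sqrt{m\omega}|x|}$ gives, for small $\omega$,

$$
\frac1{2\pi}\int_0^\infty\frac{\omega'\,\Gamma(\omega')\,d\omega'}{\omega'^2+\omega^2}
=\frac1N\big\langle V_2\psi\big|(H'+\omega)^{-1}\big|V_2\psi\big\rangle
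\ \ge\ \frac{u^2}{4\rho}\sqrt{\frac m\omega}\,[1-o(1)] .
$$

Hence $\limsup_{\omega\to0}\sqrt\omega\,\Gamma(\omega)\ge(u^2/\rho)\sqrt{m/2}$. The golden-rule rate is unbounded at every coupling. This agrees with Eqs. (22) and (23), in which $D=0$ and $A=1/2m^*$, with $m^*$ the known magnon mass [13].

In conclusion, the averaged two-tube model has a magic detuning at which Rabi oscillations persist for any interaction. Near it, the dephasing rate is bounded below for every Luttinger parameter, so an orthogonality catastrophe cannot switch it off. We proved this at golden-rule order for the quench of Ref. [1]. We also proved it nonperturbatively on a lattice, for the worst tilt in a window that shrinks with the allowed loss of contrast. The proofs confine the exponent of the divergence of $T_2$ between one and two, while the sharper laws (22) and (23) rest on power counting. Strong interactions far from the magic detuning offer no small parameter and are not covered by our analysis.

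---

[1] S. D. Huber and E. Altman, Phys. Rev. Lett. **103**, 160402 (2009); arXiv:0907.0267.

[2] A. Widera *et al.*, Phys. Rev. Lett. **100**, 140401 (2008).

[3] T. Kitagawa *et al.*, Phys. Rev. Lett. **104**, 255302 (2010).

[4] E. Nicklas *et al.*, Phys. Rev. Lett. **107**, 193001 (2011).

[5] D. Bhowmick, V. B. Bulchandani, and W. W. Ho, arXiv:2505.05435.

[6] C.-J. Lin, A. Chandran, and O. I. Motrunich, Phys. Rev. Research **2**, 033044 (2020).

[7] M. Kwaśnicki, M. Napiórkowski, S. Petrat, and M. Pietruszka, arXiv:2610.17883.

[8] M. Lee and W. I. Goldburg, Phys. Rev. **140**, A1261 (1965).

[9] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[10] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993); M. Lewenstein and L. You, Phys. Rev. Lett. **77**, 3489 (1996).

[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

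[12] V. P. Silin, Sov. Phys. JETP **6**, 945 (1958); A. J. Leggett, J. Phys. C **3**, 448 (1970).

[13] J. N. Fuchs, D. M. Gangardt, T. Keilmann, and G. V. Shlyapnikov, Phys. Rev. Lett. **95**, 150402 (2005).
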